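\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Tight bounds for the secure repair of secret shares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the communication needed to repair a lost share of a secret sharing scheme when there is no trusted dealer and the nodes may interact freely. For rate-optimal schemes, Huang and Bruck determined it up to a constant factor. They asked whether there is a trade-off between rate and repair bandwidth, and how to characterize it. We find the exact minimum bandwidth for rate-optimal schemes and the exact minimum over all share sizes. Both results hold for all parameters, for nonlinear schemes and for any number of rounds. They show that a trade-off always exists. For linear threshold schemes in which all nodes but one are needed to recover the secret, we determine the entire trade-off.
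\end{abstract}

\section*{Introduction}

An $(n,r,z)$ secret sharing scheme stores a secret on $n$ nodes in such a way that any $n-r$ nodes can recover it and any $z$ nodes learn nothing about it. When a node loses its share, the dealer may no longer be available. The nodes then have to restore the share among themselves, and any $z$ of them must still know nothing about the secret afterwards. Simply sending shares to the failed node will in general not do.

As an example, take the $(3,1,1)$ scheme over $\F_5$ with secret $m$ and shares $c_1=u$, $c_2=u+m$, $c_3=u+2m$. To repair node 3, node 1 draws a key $x$, sends $x$ to node 2 and sends $x+c_1$ to node 3. Node 2 sends $x+2c_2$ to node 3, which subtracts. Each node stores one symbol and the repair costs three. Alternatively, write $m$ as a sum of three random symbols and give each node a different pair of them. Now each node stores two symbols and a repair costs only two.

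Throughout, $r\ge 1$, $z\ge1$ and $k=n-r-z\ge 1$. We scale entropies so that the secret has size $k$. We write $\alpha$ for the size of a share and $W$ for the total communication in a repair. Always $\alpha\ge1$, and a scheme with $\alpha=1$ is called rate-optimal. The problem is to find the pairs $(\alpha,W)$ that can be attained.

In secure regenerating codes \cite{PRR11,GLF14} the helpers send messages to the failed node only. Huang and Bruck \cite{HB17} introduced the general model, in which all nodes may exchange messages, and gave a two-round protocol that repairs any linear scheme. If repair without secrecy costs $W_0$, their protocol costs at most $(W_0+1)n/(n-z)$. For rate-optimal schemes they proved the lower bound
\begin{equation}\label{HB}
W\ \ge\ \frac{(n-1)\,W_0}{2(n-z-1)} .
\end{equation}
They left open the bandwidth of schemes that are not rate-optimal, whether there is a trade-off between bandwidth and rate in the general model, and how to characterize it.

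The case $k=1$ has been studied under the name of repairable threshold schemes. For threshold $t$ and $t$ helpers, Stinson and Wei \cite{SW18} adapted the enrollment protocol of \cite{NSG10} to repair a Shamir share with $t^2$ symbols. Laing and Stinson \cite{LS18} reduced this to $t(t+1)/2$. Both papers also give constructions that use larger shares and less communication.

Our first result removes the gap for rate-optimal schemes (Theorems \ref{thm-low} and \ref{thm-up}).

\begin{quote}
\emph{For every rate-optimal $(n,r,z)$ scheme and every secure repair protocol,}
\[
W\ \ge\ \frac{(n-1)(n+r-1)}{r\,(n-z)} .
\]
\emph{For all $n,r,z$, equality holds for a linear scheme with a two-round protocol.}
\end{quote}

For $(n,r,z)=(21,2,10)$ the least possible $W_0$ is $10$, and (\ref{HB}) gives only $W\ge10$. The true minimum is $20$. The protocol that attains it is the one of Huang and Bruck, applied to a minimum storage regenerating code. The new part is the lower bound.

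A second bound (Theorem \ref{thm-mb}) shows that the minimum of $W$ over all share sizes is $2(n-1)/(k+2r-1)$. This is always smaller than the first value, so the trade-off exists for all parameters. Finally, for linear schemes with $k=r=1$ we find the whole curve between the two extremes (Theorem \ref{thm-all}). We do not determine the curve for other parameters or for nonlinear schemes.

Section \ref{S:1} states the problem. Section \ref{S:2} shows how a weighted sum of cuts bounds the communication among the nodes outside a coalition. Section \ref{S:3} applies this to rate-optimal schemes. Section \ref{S:4} treats arbitrary share sizes, and Section \ref{S:5} describes the full trade-off.

\section{Secure repair in terms of random variables}\label{S:1}

We use the model of \cite{HB17}. An $(n,r,z)$ scheme is a collection of finite random variables $m,c_1,\ldots,c_n$. With $c_S=(c_i:i\in S)$ and $c=(c_1,\ldots,c_n)$, it satisfies
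\[
H(m)=k,\qquad H(c_i)\le\alpha,\qquad H(m|c_S)=0~~(|S|=n-r),\qquad I(m;c_A)=0~~(|A|=z).
\]
Suppose that node $e$ has lost its share. The other nodes are called helpers. Each node $i$ has private coins $u_i$, which are independent of each other and of $(m,c)$. A repair protocol is a finite sequence of messages, each with a designated sender and receiver. A message is a function of the sender's coins, of the messages that the sender has received so far and, if the sender is a helper, of its share.

Let $d_i$ be the list of all messages received by node $i$. The view of a coalition $A$ is $T_A=(c_A,u_A,d_A)$. We require
\begin{align}
&H(c_e\,|\,u_e,d_e)=0, \label{rep}\\
&I(m;T_A)=0\qquad(|A|=z). \label{sec}
\end{align}
The coalition may contain $e$. Let $w_{ij}$ be the sum of the entropies of the messages between nodes $i$ and $j$, in both directions. The bandwidth of the protocol is $W_e=\sum_{i<j}w_{ij}$. A scheme has bandwidth $W$ if every node $e$ has a protocol with $W_e\le W$. Entropy is at most length, so our lower bounds also apply to the number of symbols sent.

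\subsection{Rate-optimal schemes}

In a rate-optimal scheme the shares have the entropies of a maximum distance separable (MDS) code, and to protect the secret one has to protect all of them.

\begin{proposition}\label{P:mds}
If $\alpha=1$, then $H(c_S)=\min(|S|,n-r)$ for all $S$. For every secure repair protocol and every $A$ of size $z$,
\begin{equation}\label{priv}
I(c;T_A\,|\,c_A)=0 .
\end{equation}
\end{proposition}
\begin{proof}
Let $A$ and $D$ be disjoint, of sizes $z$ and $k$. Then
\[
k=I(m;c_D|c_A)=H(c_D|c_A)-H(c_D|m,c_A)\le k .
\]
Thus $H(c_D|c_A)=k$ and $H(c_D|m,c_A)=0$. By the first equality, a share has entropy $1$ given any $n-r-1$ other shares. By the second, with $D$ varying, $(m,c_A)$ determines $c$. So any $n-r$ shares are independent and determine $c$. Finally,
\[
I(c;T_A|c_A)=I(m;T_A|c_A)\le I(m;T_A)=0. \qedhere
\]
\end{proof}

\subsection{Choosing the secret}\label{S:choice}

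In two constructions we first fix the shares, as a uniformly random vector of a linear space $\C$ over a finite field $\F$, and define the secret afterwards. Suppose that we are given finitely many subspaces of $\C$, each of dimension at least $B$. If $\F$ is large enough, there is a linear map $m:\C\to\F^B$ that is surjective on each of them. Indeed, surjectivity on one subspace follows from the nonvanishing of a suitable minor. The product of these minors is a nonzero polynomial in the entries of $m$, of degree independent of $\F$.

\section{Weighted sums of cuts}\label{S:2}

Fix a coalition $A$ and let $N$ be its complement. A fractional partition of $N$ assigns weights $\lambda_G\ge0$ to subsets $G\subseteq N$, with $\sum_{G\ni i}\lambda_G=1$ for every $i\in N$. For random variables $X=(X_i:i\in N)$ and $Z$, define
\[
J(X|Z)=H(X_N|Z)-\sum_G\lambda_G\,H(X_G\,|\,X_{N\setminus G},Z).
\]
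For $i\ne j$ in $N$, define
\[
\sigma_{ij}=\sum_{G:\ i\in G,\ j\notin G}\lambda_G\ =\ 1-\sum_{G\supseteq\{i,j\}}\lambda_G .
\]
The quantity $J$ is the bound of Csisz\'ar and Narayan for secret key agreement \cite{CN04,CN08}, and the first two properties below belong to that theory. We use $J$ to measure how much correlation a repair has to create. The third property says what this costs. Note that $\sigma_{ij}\le1$, although the link between $i$ and $j$ crosses cuts of total weight $2\sigma_{ij}$.

\begin{proposition}\label{P:J}
Let $M$ be a function of $(X_i,Z)$, for some $i\in N$.
\begin{enumerate}
\item[(a)] Replacing $X_i$ by $M$ does not increase $J$.
\item[(b)] Replacing $Z$ by $(Z,M)$ does not increase $J$.
\item[(c)] For $j\neq i$, replacing $X_j$ by $(X_j,M)$ increases $J$ by at most $\sigma_{ij}H(M)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Let $\delta=H(X_i|M,X_{N\setminus i},Z)$. The term $H(X_N|Z)$ drops by $\delta$. So does each term with $i\in G$, and these have total weight one. A term with $i\notin G$ is conditioned on less and does not drop.

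(b) The term $H(X_N|Z)$ drops by $H(M|Z)$. A term with $i\in G$ drops by $H(M|X_{N\setminus G},Z)\le H(M|Z)$. A term with $i\notin G$ does not change.

(c) The only terms that change are those with $i\in G$ and $j\notin G$. Each of them drops by at most $H(M)$.
\end{proof}

Let $c^-$ be the list of shares with $c_e$ replaced by a constant.

\begin{proposition}\label{P:cut}
For every protocol that satisfies (\ref{rep}), every coalition $A$ and every fractional partition of its complement $N$,
\[
\sum_{\{i,j\}\subseteq N}\sigma_{ij}w_{ij}\ \ge\ J(c_N|T_A)-J(c^-_N|c^-_A).
\]
\end{proposition}
\begin{proof}
We follow the protocol, letting $X_i$ be everything that node $i\in N$ knows and $Z$ everything that $A$ knows. At the start $X_i=(c_i^-,u_i)$ and $Z=(c_A^-,u_A)$. The coins are independent, and each $H(u_i)$, $i\in N$, enters $J$ with total coefficient $1-\sum_{G\ni i}\lambda_G=0$. So the initial value is $J(c_N^-|c_A^-)$.

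A message sent by a node of $A$ is a function of $Z$ and does not change $J$. A message from $N$ to $A$ does not increase $J$, by (b). The messages inside $N$ increase $J$ by at most $\sum\sigma_{ij}w_{ij}$ in total, by (c).

At the end, by (\ref{rep}), $Z$ is equivalent to $T_A$ and each $X_i$ determines $c_i$. By (a), the final value of $J$ is at least $J(c_N|T_A)$.
\end{proof}

\section{First bound: rate-optimal schemes}\label{S:3}

Write $W_e=W'+W''$, where $W'$ is the communication among the helpers and $W''$ is the communication to and from node $e$. Let $h=n-z=k+r$ be the number of nodes outside a coalition. We apply Proposition \ref{P:cut} to groups of $r$ helpers. This is the smallest size for which a group cannot be reconstructed from the remaining helpers.

\begin{theorem}\label{thm-low}
Every secure repair protocol for a rate-optimal $(n,r,z)$ scheme satisfies
\begin{align}
W'&\ \ge\ \frac{(n-1)(n-2)}{r\,h}, \label{in1}\\
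W''+\frac{k-1}{n-2}\,W'&\ \ge\ \frac{n-1}{r}. \label{in2}
\end{align}
Consequently
\[
W_e\ \ge\ \frac{(n-1)(n+r-1)}{r\,(n-z)} .
\]
\end{theorem}
\begin{proof}
Let $|A|=z$. We take the fractional partition of $N$ that gives equal weights to all sets of $r$ helpers in $N$ and, if $e\in N$, gives weight one to $\{e\}$. It exists because $N$ contains at least $h-1\ge r$ helpers.

By (\ref{priv}), $J(c_N|T_A)=J(c_N|c_A)$. Each $G$ of positive weight has size at most $r$, so $c_G$ is determined by the other shares. Therefore
\[
J(c_N|T_A)=H(c_N|c_A)=k .
\]
Before the repair, the share $c_e$ is missing. For a set $G$ of $r$ helpers there are only $n-r-1$ other helpers, and Proposition \ref{P:mds} gives
\[
H(c_G\,|\,c^-_{N\setminus G},c^-_A)=1 .
\]

Suppose first that $e\in A$. Then $N$ consists of $h$ helpers, and the sets $G$ have total weight $h/r$. The coalition starts with $z-1$ shares, so
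\[
J(c_N^-|c_A^-)=k+1-\frac hr .
\]
Moreover $\sigma_{ij}=1-\frac{r-1}{h-1}=\frac{k}{h-1}$. Proposition \ref{P:cut} gives
\[
\frac{k}{h-1}\sum_{\{i,j\}\subseteq N}w_{ij}\ \ge\ \frac hr-1\ =\ \frac kr .
\]
We average over all sets $N$ of $h$ helpers. A given pair of helpers lies in a fraction $\frac{h(h-1)}{(n-1)(n-2)}$ of them, and (\ref{in1}) follows.

Suppose next that $e\in N$, and let $D=N\setminus\{e\}$. The sets of $r$ helpers have total weight $(h-1)/r$, and the term for $G=\{e\}$ vanishes. So
\[
J(c_N^-|c_A^-)=k-\frac{h-1}{r}.
\]
Here $\sigma_{ie}=1$, and $\sigma_{ij}=1-\frac{r-1}{h-2}=\frac{k-1}{h-2}$ for $i,j\in D$. Thus
\[
\sum_{i\in D}w_{ie}+\frac{k-1}{h-2}\sum_{\{i,j\}\subseteq D}w_{ij}\ \ge\ \frac{h-1}{r}.
\]
If $h=2$, then $k=1$ and the second sum is absent. We average over all sets $D$ of $h-1$ helpers. A helper lies in a fraction $\frac{h-1}{n-1}$ of them, and a pair of helpers in a fraction $\frac{(h-1)(h-2)}{(n-1)(n-2)}$. This gives (\ref{in2}).

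Finally, add $\frac{n-1-k}{n-2}$ times (\ref{in1}) to (\ref{in2}). Since $h-k=r$,
\[
W'+W''\ \ge\ \frac{n-1}{r}\Big(1+\frac{n-1-k}{h}\Big)=\frac{(n-1)(n+r-1)}{r\,h}. \qedhere
\]
\end{proof}

\begin{example}
Let $(n,r,z)=(5,2,1)$ and $e=5$. For $A=\{5\}$, each of the three ways to split the helpers into two pairs gives an inequality such as
\[
w_{13}+w_{14}+w_{23}+w_{24}\ \ge\ 1 .
\]
Their sum is $2W'\ge3$. The four coalitions that consist of one helper give $W''+W'/3\ge2$. Together, $W_e\ge3$. Repair without secrecy costs $2$.
\end{example}

For the matching upper bound we use the codes of Ye and Barg \cite{YB17}. Over any field $\F$ with at least $rn$ elements, and with $\ell=r^n$, there is a linear code $\C\subseteq(\F^\ell)^n$ with two properties. Any $n-r$ blocks are independent and determine the codeword. For every $e$ there are linear functions $s_i\in\F^{\ell/r}$ of $c_i$, and matrices $R_i$, such that $c_e=\sum_{i\ne e}R_is_i$. The protocol below is Construction 5 of \cite{HB17}. We repeat it to obtain the exact count.

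\begin{theorem}\label{thm-up}
For all $n,r,z$ there is a rate-optimal linear scheme with a two-round secure repair protocol of bandwidth $\frac{(n-1)(n+r-1)}{r(n-z)}$.
\end{theorem}
\begin{proof}
Let $\F$ be large. For $|A|=z$ the subspace $\{c\in\C:c_A=0\}$ has dimension $k\ell$. By Section \ref{S:choice} there is a linear map $m:\C\to\F^{k\ell}$ that is surjective on all these subspaces. With $c$ uniform in $\C$ this is a rate-optimal scheme. We use $h$ independent copies of it, so that a share has $h\ell$ symbols.

Fix distinct nonzero $\xi_1,\ldots,\xi_n\in\F$. Helper $i$ forms a polynomial $f_i$ of degree less than $n$ with coefficients in $\F^{\ell/r}$. The lowest $h$ coefficients are its vectors $s_i$ for the $h$ copies, and the highest $z$ are uniformly random. In the first round it sends $f_i(\xi_j)$ to each node $j\ne i$. Every node $j$ can now compute $g(\xi_j)$, where $g=\sum_iR_if_i$. In the second round each helper $j$ sends $g(\xi_j)$ to $e$. Node $e$ interpolates $g$, whose lowest $h$ coefficients are the lost share. The number of symbols sent is $(n-1)^2\ell/r+(n-1)\ell$. Division by $h\ell$ gives the stated bandwidth.

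Let $|A|=z$. The matrix $(\xi_j^{\,a})$ with $j\in A$ and $h\le a<n$ is invertible. So the values $f_i(\xi_j)$, for helpers $i\notin A$ and $j\in A$, are jointly uniform and independent of $(c,u_A)$. Together with $(c_A,u_A)$ they determine all that $A$ receives in the first round. If $e\notin A$, nothing more is received. If $e\in A$, then $g$ is determined by $c_e$ and the $z$ values $g(\xi_j)$, $j\in A$, by the same invertibility. In both cases $T_A$ is a function of $c_A$ and of variables independent of $c$. This proves (\ref{sec}).
\end{proof}

\begin{corollary}
In a threshold scheme with threshold $t\ge2$ and shares of the size of the secret, a secure repair by $d\ge t$ helpers communicates at least
\[
\frac{d\,(2d+1-t)}{(d+1-t)(d+2-t)}
\]
times the size of the secret. The bound is attained for $n=d+1$.
\end{corollary}
\begin{proof}
The $d+1$ nodes that take part hold a rate-optimal $(d+1,\,d+1-t,\,t-1)$ scheme.
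\end{proof}

For $d=t$ the value is $t(t+1)/2$. Thus the protocol of \cite{LS18} cannot be improved by using more rounds, by repairing many shares at once, or by changing to another scheme with shares of the same size.

\section{Second bound: arbitrary share size}\label{S:4}

The next theorem extends the bound of \cite{PRR11} at minimum bandwidth from one-round repair to interactive repair. The construction that attains it is theirs.

\begin{theorem}\label{thm-mb}
Every $(n,r,z)$ scheme has bandwidth
\[
W\ \ge\ \frac{2(n-1)}{k+2r-1}.
\]
Equality holds for a linear scheme with $\alpha=W$.
\end{theorem}
\begin{proof}
Let $S$ be a set of helpers for node $e$. The nodes in $S\cup\{e\}$ can compute $c_e$ from $c_S$, their coins, and the messages that they receive from outside. The coins are independent of $c$. So $H(c_e|c_S)$ is at most the total entropy of the messages sent by helpers outside $S$. If $S$ is a uniformly random set of $a$ helpers, the expectation of this total is at most $\frac{n-1-a}{n-1}W$.

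Now number the nodes in a uniformly random order. For every order,
\[
k\ \le\ \sum_{a=z}^{n-r-1}H(c_{a+1}\,|\,c_1,\ldots,c_a).
\]
Taking expectations,
\[
k\ \le\ \frac{W}{n-1}\sum_{a=z}^{n-r-1}(n-1-a)\ =\ \frac{W}{n-1}\cdot\frac{k(k+2r-1)}{2}.
\]

For equality, place one symbol on each edge of the complete graph on the $n$ nodes, and let each node store its $n-1$ edges. Any $b$ nodes hold $N_b=\sum_{a<b}(n-1-a)$ different symbols. Let the symbols be the shares of a ramp Shamir scheme that is private against $N_z$ shares and recoverable from $N_{n-r}$ shares. Its secret has $N_{n-r}-N_z=k(k+2r-1)/2$ symbols. To repair $e$, each helper sends the symbol that it has in common with $e$. This costs $n-1$ symbols and shows $e$ only its own share.
\end{proof}

\begin{corollary}
For all $n,r,z$ there is a trade-off between rate and secure repair bandwidth: the minimum of $W$ cannot be attained, or approached, with $\alpha$ tending to $1$.
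\end{corollary}
\begin{proof}
The value in Theorem \ref{thm-low}, divided by the value in Theorem \ref{thm-mb}, is
\[
\frac{(n+r-1)(k+2r-1)}{2r(k+r)} .
\]
This exceeds one, since $n+r-1\ge k+2r$ and
\[
(k+2r)(k+2r-1)-2r(k+r)=k(k-1)+2r(k+r-1)>0 .
\]
If $\alpha\le1+\varepsilon$, the first display in the proof of Proposition \ref{P:mds} gives $k\le H(c_D|c_A)\le k+k\varepsilon$ and $H(c_D|m,c_A)\le k\varepsilon$. Both conclusions of that proposition then hold up to an error $O(\varepsilon)$, with a constant that depends only on $n$. The same is therefore true for Theorem \ref{thm-low}.
\end{proof}

For $k=r=1$ the ratio is $n/2$, so it is unbounded. We turn to this case.

\section{Between the two bounds}\label{S:5}

Let $(n,r,z)=(t+1,1,t-1)$ with $t\ge2$. This is a threshold scheme with threshold $t$ that is repaired by $t$ helpers. The two extreme points are $(\alpha,W)=(1,\binom{t+1}2)$ and $(t,t)$.

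A scheme is linear if $c$ is uniform in a linear space $\C\subseteq V_1\oplus\cdots\oplus V_n$ that projects onto each $V_i$, and the secret is a surjective linear map $m:\C\to\F^B$. A protocol is linear if the coins are uniform vectors and all messages, as well as the output, are computed by linear maps.

We need a lower bound for the rank of a block matrix whose diagonal blocks are injective and whose other blocks have small rank. Such matrices describe the parity checks of exact-repair regenerating codes \cite{D14}. The bound is due to \cite{PK15,EMT15,D19}, and Tian \cite{T26} recently proved an entropy version. We include a short proof of the form that we use.

\begin{proposition}\label{P:rank}
Let $L_1,\ldots,L_t$ be subspaces of $V$. Let $\phi_1,\ldots,\phi_t$ be linear maps on $V$ such that $\phi_j$ is injective on $L_j$. For every integer $a\ge0$,
\[
a(a+1)\dim V\ \ge\ 2a\sum_j\dim L_j-\sum_{j\ne e}\dim\phi_eL_j .
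\]
\end{proposition}
\begin{proof}
Put $v=\dim V$, $p=\sum_j\dim L_j$ and $q=\sum_{j<e}\dim\phi_eL_j$. We show that $\binom{a+1}2v\ge ap-q$. Adding the same inequality for the reversed order then gives the claim. The case $a=0$ is trivial.

Let $L_j'=L_j\cap(L_1+\cdots+L_{j-1})$, and define $p',q'$ from the $L_j'$ in the same way. Then $p'\ge p-v$. For each $e$,
\[
\dim L_e'=\dim\phi_eL_e'\ \le\ \dim\sum_{j<e}\phi_eL_j\ \le\ \sum_{j<e}\big(\dim\phi_eL_j-\dim\phi_eL_j'\big).
\]
Summing over $e$ gives $p'\le q-q'$. By induction on $a$, applied to the $L_j'$,
\[
\binom a2v\ \ge\ (a-1)p'-q'\ \ge\ ap'-q\ \ge\ ap-av-q . \qedhere
\]
\end{proof}

The construction below stores the shares in a layered code \cite{TSAVK15}, in which $x_j$ measures the number of parity groups of size $j+1$. It repairs each group by a private summation in the style of \cite{CK93}, on a graph that is chosen to hide just enough.

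\begin{theorem}\label{thm-all}
Let $(n,r,z)=(t+1,1,t-1)$. The closure of the set of pairs $(\alpha,W)$ attained by linear schemes with linear protocols consists of the pairs for which there are $x_1,\ldots,x_t\ge0$ with
\begin{equation}\label{LP}
\sum_jx_j\ge1,\qquad \alpha\ge t\sum_j\frac{x_j}{j},\qquad W\ge t\sum_jx_j,\qquad W\ge\binom{t+1}2-\frac t2\sum_j(t-j)\,x_j .
\end{equation}
\end{theorem}
\begin{proof}
For given $x_j$, define $P$ and $\beta$ by
\begin{equation}\label{Pb}
P=\sum_jx_j,\qquad (t-1)\beta=\sum_j(j-1)\,x_j .
\end{equation}
The conditions in (\ref{LP}) that do not involve $\alpha$ then read
\begin{equation}\label{LP2}
P\ge1,\qquad W\ge tP,\qquad W\ge t+\binom t2(1-P+\beta).
\end{equation}

\emph{Outer bound.} We measure dimensions in units of $B$. The protocol for node $e$ consists of linear maps, so it can be run on arbitrary inputs. With all coins zero its output has the form $\sum_{i\ne e}\phi_{ie}c_i$, and this equals $c_e$ on $\C$. In particular, no nonzero vector of $\C$ is supported on a single node.

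Let $E_{ij}$ be the space of vectors of $\C$ supported on $\{i,j\}$, and let $P_{ij}$ be its dimension. For $e\notin\{i,j\}$, let $\beta^e_{ij}$ be the rank of $c\mapsto\phi_{ie}c_i$ on $E_{ij}$. It is symmetric in $i$ and $j$, because $\phi_{ie}c_i+\phi_{je}c_j=0$ on $E_{ij}$. We claim that in the repair of $e$, for distinct helpers $i,j$,
\begin{equation}\label{claims}
W_e\ge\sum_{l\ne e}P_{le},\qquad w_{ie}\ge1,\qquad w_{ij}\ge1-P_{ij}+\beta^e_{ij}.
\end{equation}

For the first claim, run the protocol on $c\in E_{le}$ with zero coins. Only node $l$ has a nonzero input. If all messages sent by $l$ vanish, then all messages vanish, so $c_e=0$ and $c=0$. Hence the messages sent by $l$ have entropy at least $P_{le}$. Now sum over $l$.

For the other two claims, take any two nodes $i,j$ and let $A$ consist of the remaining $t-1$ nodes. Let $K$ be the linear space of executions $(c,u)$ with $T_A=0$. In these executions $c\in E_{ij}$. By (\ref{sec}), $m$ maps $K$ onto $\F^B$, which shows in passing that $P_{ij}\ge1$. Let $K_0\subseteq K$ be the subspace on which the messages between $i$ and $j$ vanish as well. Its codimension is at most $w_{ij}$, and so
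\begin{equation}\label{K0}
1\le w_{ij}+\dim m(K_0).
\end{equation}
In an execution in $K_0$ every message is zero. This remains true if we keep the share and the coins of one helper $l$ and set all other inputs and coins to zero, by induction along the protocol. The output of the modified run is zero. It also equals $\phi_{le}c_l$, because coins alone give the output zero by correctness at $c=0$. Thus $\phi_{le}c_l=0$ on $K_0$ for every helper $l$.

If $j=e$, this forces $c_e=0$ and hence $c=0$, so $m(K_0)=0$. If $i$ and $j$ are helpers, it confines $c$ to a subspace of $E_{ij}$ of dimension $P_{ij}-\beta^e_{ij}$. With (\ref{K0}) this proves (\ref{claims}).

Let $P$ and $\beta$ now denote the averages of the $P_{ij}$ and of the $\beta^e_{ij}$, so that $0\le\beta\le P$. Averaging (\ref{claims}) over $e$ gives (\ref{LP2}).

Next fix a node $i$. Apply Proposition \ref{P:rank} to $V=V_i$, the subspaces $L_j=\{c_i:c\in E_{ij}\}$ and the maps $\phi_{ie}$, for $j,e\neq i$. Here $\dim L_j=P_{ij}$, and $\phi_{ij}$ is injective on $L_j$ because it sends $c_i$ to $c_j$. After averaging over $i$,
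\begin{equation}\label{rk}
a(a+1)\,\alpha\ \ge\ 2atP-t(t-1)\beta\qquad(a\ge1).
\end{equation}
The number $\mu=1+(t-1)\beta/P$ lies in $[1,t]$. Choose an integer $a$ with $1\le a\le t-1$ and $a\le\mu\le a+1$. Put $x_a=P(a+1-\mu)$, $x_{a+1}=P(\mu-a)$, and $x_j=0$ otherwise. Then (\ref{Pb}) holds, and by (\ref{rk}),
\[
t\sum_j\frac{x_j}j=\frac{tP(2a+1-\mu)}{a(a+1)}=\frac{2atP-t(t-1)\beta}{a(a+1)}\le\alpha .
\]
So all of (\ref{LP}) holds.

\emph{Construction.} We may assume that the $x_j$ are rational and that $\alpha=t\sum_j x_j/j$. We may also assume that $\alpha\le t$. Otherwise the point is dominated by $(t,t)$, which belongs to $x=(1,0,\ldots,0)$. Let $B$ be sufficiently divisible and let $\F$ be large.

On each set of $j+1$ nodes place $Bx_j/\binom{t-1}{j-1}$ independent groups. A group consists of one symbol $y_i$ for each of its nodes, uniformly random subject to $\sum_i y_i=0$. A share is the list of the symbols of a node, and any $t$ shares determine all symbols. We count in units of $B$. A given node lies in $g_j=tx_j/j$ groups of size $j+1$, a given pair of nodes lies in $P$ groups, and a given triple lies in $\beta$ groups. Also
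\begin{equation}\label{count}
\sum_jg_j=\alpha,\qquad\sum_jjg_j=tP,\qquad\sum_j\binom j2g_j=\binom t2\beta .
\end{equation}

To repair $e$, we choose a connected graph on the nodes of each group that contains $e$, together with a spanning tree rooted at $e$. Along each edge outside the tree, one endpoint sends a fresh random symbol. Then, from the leaves to the root, each helper $i$ sends to its parent the symbol that makes its net outflow equal to $y_i$. The net outflow of $e$ is then $y_e$, so $e$ recovers its symbol. The cost is one symbol per edge. The messages form a uniformly random flow with the prescribed net outflows.

Consider the coalition of all nodes except $i$ and $j$. Call a group that contains $i$ and $j$ \emph{hidden} if it does not contain $e$, or if $ij$ is an edge of its graph. In a hidden group we may add any $\theta$ to $y_i$ and subtract it from $y_j$. If the group contains $e$, we also add $\theta$ to the flow from $i$ to $j$. This gives another execution with the same view for the coalition.

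Suppose that for every $e$ and every pair $i,j$ there are at least $B$ hidden groups. The corresponding changes of $c$ then span a subspace of dimension at least $B$. Choose $m$ to be surjective on all these subspaces, as in Section \ref{S:choice}. Then $m$ is independent of the view of every coalition, and (\ref{sec}) holds.

It remains to choose the graphs. For a group with $j$ helpers, let $s$ be the number of edges at $e$ and $s'$ the number of other edges. A path ending at $e$, a star with center $e$, a clique on the helpers with one edge to $e$, and the complete graph give
\[
(s,s')=(1,j-1),\quad(j,0),\quad\Big(1,\binom j2\Big),\quad\Big(j,\binom j2\Big).
\]
By mixing these, we obtain any rational average with $1\le s\le j$ and $j-s\le s'\le\binom j2$. We use every relabeling of the helpers equally often.

Since $\alpha\le t\le tP$, (\ref{count}) shows that the total number of edges at $e$ can be taken equal to $t$. The total number of other edges can then be given any rational value between $tP-t$ and $\binom t2\beta$. Since $P\ge1$, the value
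\[
\max\Big(tP-t,\ \binom t2(1-P+\beta)\Big)
\]
is in this range, and we choose it. By symmetry, each pair $\{i,e\}$ has exactly one unit of hidden groups. Each pair of helpers has $P-\beta$ units that avoid $e$ and at least $1-P+\beta$ further units that use the pair as an edge. So there are always at least $B$ hidden groups. The bandwidth is the total number of edges, which is the larger of the two bounds for $W$ in (\ref{LP2}).
\end{proof}

\begin{example}
For $t=2$ the trade-off is the segment between the two schemes of the introduction. For $t=4$ it has five corner points.
\[
\begin{array}{c|ccccc}
\text{nonzero } x_j & x_4=1 & x_3=1 & x_2=1 & x_2=5/4 & x_1=1\\ \hline
(\alpha,W) & (1,10) & (4/3,8) & (2,6) & (5/2,5) & (4,4)
\end{array}
\]
The segments between them lie on the lines
\[
6\alpha+W=16,\qquad 3\alpha+W=12,\qquad 2\alpha+W=10,\qquad 2\alpha+3W=20 .
\]
At $\alpha=2$, space sharing between the two extreme points costs $8$, and the optimum is $6$. At the first three corners every graph is complete. At $(5/2,5)$ there is spare randomness in the shares, and spanning trees suffice.
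\end{example}

\end{document}
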